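\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\newcommand{\MM}{\mathbb M}
\newcommand{\UU}{\mathbb U}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\bB}{\mathbf B}
\newcommand{\Df}{\mathrm{Def}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ho}{\mathcal{H}\mathit{om}}
\newcommand{\spe}{\rightsquigarrow}

\begin{document}

\title{On direct images and homotopy types of definable spaces}
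\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We work in an arbitrary o-minimal structure and prove that: (i) the derived direct image along any continuous definable map preserves constructible sheaves and commutes with elementary extensions and o-minimal expansions; (ii) the o-minimal site of every definable space has the homotopy type of a finite complex, and a definable family realizes only finitely many homotopy types. No group operation, Skolem functions, compactness, separation or normality are assumed. We also prove proper base change and obtain the six operations, with biduality, on constructible sheaves. Finally, we show that a set definable in any o-minimal expansion of $(\RR,<)$ is an absolute neighborhood retract homotopy equivalent to a finite complex.
\end{abstract}

\maketitle

\section{Introduction}

Let $\MM=(M,<,\ldots)$ be an o-minimal expansion of a dense linear order without endpoints. When $\MM$ expands a field, the algebraic topology of definable sets is governed by triangulation and Hardt triviality (\cite{vdd}). Neither tool is available in general. In this paper we show that their main homotopical consequences nevertheless hold in every o-minimal structure. For any continuous definable map $f:X\to Y$ between definable spaces we prove:
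\begin{itemize}
\item[(i)] $Rf_*$ commutes with elementary extensions and o-minimal expansions. In particular $H^*(X;F)$ is invariant, for every sheaf $F$ (Theorem \ref{thm inv}).
\item[(ii)] $Rf_*$ preserves constructibility. In particular $H^*(X;F)$ is finitely generated if $F$ is constructible with finitely generated stalks over a noetherian ring (Theorem \ref{thm cons}).
\item[(iii)] The o-minimal site of $X$ has the homotopy type of a finite CW complex (Theorem \ref{thm finite}).
\item[(iv)] Generic base change holds, and $Y$ has a finite definable partition such that the homotopy type of the fibers of $f$ is constant on each piece (Theorem \ref{thm generic} and Corollary \ref{cor families}).
\end{itemize}
The homotopy type in (iii) is the shape of the site (Definition \ref{defn type}). We do not claim a definable triangulation.

Finiteness and invariance were known in the following cases. For real closed fields and their o-minimal expansions they follow from triangulation (\cite{delfs}, \cite{ew}). For expansions of ordered groups, Berarducci and Fornasiero proved them for closed and bounded sets with constant coefficients (\cite{bf}). Edmundo and Prelli extended this to definably compact spaces and to invariance with definably compact supports, and they treated definably compact groups in arbitrary structures (\cite{ep2}). An ordered group with a point at infinity is studied in \cite{cey}. For non compact sets, invariance of cohomology without supports was left open even in expansions of groups (see \cite[Section 4]{bera}).

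The theory of definably proper maps of Edmundo, Mamino and Prelli (\cite{emp}) was developed as the foundation for the six operations on o-minimal sheaves. These were constructed in \cite{ep3}, assuming definable Skolem functions, on categories of spaces subject to normality conditions. There the base change and K\"unneth formulas need a further invariance hypothesis, called (A3), which had to be verified case by case, for instance in the proof of Pillay's conjecture (\cite{emprt}). Theorem \ref{thm inv} shows that (A3) is automatic (Remark \ref{nrmk A3}). In Theorem \ref{thm pbc} we prove proper base change without Skolem functions or normality. In Theorem \ref{thm six} we deduce a six functor formalism which preserves constructible sheaves and satisfies biduality.

In Section \ref{section top} we take $(M,<)=(\RR,<)$ and compare with the ordinary topology. We show that definable sets are absolute neighborhood retracts, and that (iii) and (iv) describe their ordinary homotopy types (Theorem \ref{thm anr}).

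The main obstacle is that cells can be badly behaved at their frontier. For example, the closure of a cell need not be acyclic (\cite[Section 6]{bf}). Our key observation is that complete types have no such defect: \emph{the intersection of a complete type with a closed box, with arbitrary new parameters, is empty or acyclic} (Theorem \ref{thm box}). The slicing argument behind this is a homotopical version of one used by Basu, Gabrielov and Vorobjov for semi-monotone sets (\cite[Section 1]{bgv}). Our d\'evissage and the proof of biduality are modeled on Deligne's \cite{deligne}. Testing on direct images from points, and the use of Chow's lemma, are also familiar from \'etale cohomology.

\section{On types and boxes}

\subsection{Preliminaries}
Here we fix the setting and collect the sheaf theory that we need. We refer to \cite{vdd} for basic o-minimality and to \cite{emp} for the category $\Df$ of definable spaces and continuous definable maps.

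Fix a sufficiently saturated o-minimal structure $\UU$ whose reduct to the language of $\MM$ is an elementary extension of $\MM$. A \emph{base} $A$ consists of a language between those of $\MM$ and $\UU$, together with a small set of parameters containing $M$. It is a \emph{model} if its parameters form an elementary substructure in its language. We write $A\le A'$ for inclusion of both languages and parameters, and $Ab$ for the result of adding a tuple $b$. For a suitable $\UU$, any given elementary extension or o-minimal expansion of $\MM$ is a base. Bases which are not models cannot be avoided, as we have no Skolem functions.

Definable spaces are identified with their $\UU$-points. For an $A$-definable space $X$, let $\tilde X_A$ be the set of types over $A$ concentrating on $X$, with the topology generated by the open $A$-definable sets. As in \cite{ejp}, cell decomposition shows that $\tilde X_A$ is a spectral space whose constructible subsets are given by the $A$-definable sets. An intersection of such subsets is \emph{pro-constructible}, and is again spectral. We omit tildes when the base is clear.

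We write $p\spe q$ if $q$ is in the closure of $p$, and we put $\gen(q)=\{p:p\spe q\}$. The dimension of a type is the least dimension of its members. It drops under proper specialization, by \cite[Chapter 4, (1.8)]{vdd}, so $\tilde X_A$ has finite Krull dimension. By saturation, in $\UU^n$ we have:
\begin{equation}\label{eq spec}
p\spe\tp(c/A)\iff\text{every box around $c$ contains a realization of $p$.}
\end{equation}

\begin{lem}\label{lem fiber}
Let $b\in\UU^m$. The map $\tp(c/Ab)\mapsto\tp(b,c/A)$ is a homeomorphism from $\tilde{\UU^n}_{Ab}$ onto the fiber of $\tilde{\UU^{m+n}}_A\to\tilde{\UU^m}_A$ over $\tp(b/A)$.
\end{lem}

\begin{proof}
It is a continuous bijection. Let $b'$ be a maximal subtuple of $b$ independent over $A$. A closed $Ab$-definable set has the form $E_{b'}$ with $E$ definable over $A$. Closure commutes with taking the fiber over all but finitely many values of one coordinate (\cite[Chapter 4, (1.7)]{vdd}). Applying this to the coordinates of $b'$ in turn gives $E_{b'}=(\bar E)_{b'}$. So our set is the trace of a closed $A$-definable set.
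\end{proof}

To treat cohomology and homotopy together, we let sheaves take values in a compactly generated $\infty$-category $\cC$ (\cite{htt}). The main examples are the $\infty$-category $\cS$ of homotopy types and the derived $\infty$-category $D(\Lambda)$ of a ring. For $\cC=D(\Lambda)$, a sheaf on $\tilde X_M$ is an object of the derived category of o-minimal sheaves of $\Lambda$-modules on $X$, and our $f_*$ and $\Gamma$ are the usual $Rf_*$ and $R\Gamma$. We use the same letter for an object $K$ of $\cC$ and for the constant sheaf with value $K$.

\begin{fact}\label{fact sheaves}
On spectral spaces of finite Krull dimension, with spectral maps, the following hold.
\begin{enumerate}
\item A sheaf is the same as a presheaf on the quasi-compact open sets which sends $\emptyset$ to the final object and Mayer--Vietoris squares to cartesian squares. Direct and inverse images preserve finite limits and filtered colimits.
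\item (Continuity.) If $Z=\varprojlim Z_i$ is a cofiltered limit and $F$ is a sheaf on some $Z_{i_0}$, then $\Gamma(Z,F)\simeq\varinjlim\Gamma(Z_i,F)$, inverse images being understood.
\item A map of sheaves is an equivalence if it is so on all stalks.
\end{enumerate}
\end{fact}

For $\cC=\cS$ see \cite[Section 3]{cm}. In particular, (3) comes from \cite[Theorem 3.12]{cm} and \cite[Corollary 7.2.1.12]{htt}. The general case follows by mapping out of compact objects.

By continuity, $(f_*F)_y=\Gamma(f^{-1}\gen(y),F)$. For the inclusion $e$ of a pro-constructible subset $E\subseteq Z$ this gives $e^*e_*\simeq\mathrm{id}$. We put $F^E=e_*e^*F$, and we write $E_*K$ for the direct image of the constant sheaf $K$ on $E$. For a point $p$ we call $p_*K$ a \emph{skyscraper}. Its value on an open set is $K$ if the set contains $p$, and is final otherwise. Checking on stalks, we get the Mayer--Vietoris property for two closed subsets and, for $E$ closed,
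\begin{equation}\label{eq glue}
F\simeq F^{Z\setminus E}\times_{(F^{Z\setminus E})^E}F^E.
\end{equation}

\begin{lem}\label{lem test}
Let $Z\subseteq\tilde X_A$ be pro-constructible. Let $\Phi$ and $\Psi$ be functors from sheaves on $Z$ to $\cC$ which preserve finite limits and filtered colimits. If a natural transformation $\eta:\Phi\to\Psi$ is an equivalence on skyscrapers, then it is an equivalence.
\end{lem}

\begin{proof}
We use induction on the largest dimension $d$ of a type in $Z$, the case $Z=\emptyset$ being trivial. Let $E$ range over the traces on $Z$ of closed $A$-definable sets of dimension $<d$. Then $\Sigma=\bigcap_E(Z\setminus E)$ is the set of types of dimension $d$ in $Z$. It has no proper specializations, so it is a Stone space.

Fix a sheaf $F$. For $D$ clopen in $\Sigma$, the rules $D\mapsto\Phi(F^D)$ and $D\mapsto\Psi(F^D)$ define sheaves on $\Sigma$. Their stalks at $p$ are the values of $\Phi$ and $\Psi$ on $p_*F_p$. Hence $\eta$ is an equivalence on $F^\Sigma$.

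By induction $\eta$ is an equivalence on direct images from $E$. So \eqref{eq glue} gives
$$\Phi(F)\simeq\Psi(F)\times_{\Psi(F^{Z\setminus E})}\Phi(F^{Z\setminus E}).$$
Taking the filtered colimit over $E$ replaces $F^{Z\setminus E}$ by $F^\Sigma$. Thus $\Phi(F)\simeq\Psi(F)$.
\end{proof}

\subsection{Acyclicity of cells and types}
Here we prove the geometric results on which the paper rests.

We call $Z$ \emph{acyclic} if $K\to\Gamma(Z,K)$ is an equivalence for all $K\in\cS$. The same then holds for all $K\in\cC$, so the constant sheaf functor is fully faithful. Asking this only for sets $K$ means that $Z$ is nonempty and connected. By continuity, both properties pass to cofiltered limits.

\begin{lem}\label{lem line}
A nonempty convex pro-constructible subset of $\tilde\UU_A$ is acyclic.
\end{lem}

\begin{proof}
Each finite subset of $\dcl(A)$ cuts the line into points and intervals. The quotient is a finite space in the form of a zigzag, and $\tilde\UU_A$ is the limit of these quotients. Our set is the limit of its images, which are again nonempty zigzags. These are acyclic by Mayer--Vietoris.
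\end{proof}

A \emph{closed box} is a subset of $\UU^n$ given by finitely many conditions $x_i\le s$ or $x_i\ge s$. It may be degenerate or unbounded. For $A\le A'$ we denote by $r:\tilde X_{A'}\to\tilde X_A$ the restriction map.

\begin{lem}\label{lem slice}
Let $A\le A'$, let $p\in\tilde{\UU^n}_A$ and put $P=r^{-1}(p)$. Let $B$ be a closed box with endpoints in $A'$ such that $P\cap B\ne\emptyset$. Then:
\begin{enumerate}
\item $P\cap B$ is connected.
\item If all $A'$-definable cells are acyclic, then $P\cap B$ is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
We show that $K\simeq\Gamma(P\cap B,K)$, where $K$ ranges over sets in (1) and over $\cS$ in (2). We use induction on $n$, for all $A\le A'$ at once, and then on the number of conditions defining $B$. If there are no conditions, $P$ is a filtered intersection of cells. As cells are definably connected, the claim holds in both cases.

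Now let $B=B_0\cap\{x_i\le s\}$; the other inequality is symmetric. Put $Q=P\cap B_0$. Let $Q^-$, $Q^0$ and $Q^+$ be its closed subsets where $x_i\le s$, $x_i=s$ and $x_i\ge s$. By induction $\Gamma(Q,K)\simeq K$. If $Q^0$ is empty, then $Q^-=Q$ by connectedness and we are done.

Otherwise, substituting $s$ for $x_i$ in $p$ gives a \emph{complete} type over $As$ in $n-1$ variables. So $\Gamma(Q^0,K)\simeq K$ by induction on $n$. Therefore
$$\Gamma(Q,K)=\Gamma(Q^-,K)\times_{\Gamma(Q^0,K)}\Gamma(Q^+,K)\longrightarrow\Gamma(Q^0,K)$$
is an equivalence. Its fibers are products of fibers of the two maps $\Gamma(Q^\pm,K)\to\Gamma(Q^0,K)$. A factor of a contractible product is contractible. Hence $\Gamma(Q^-,K)\simeq\Gamma(Q^0,K)\simeq K$.
\end{proof}

We now use (1) to verify the hypothesis of (2).

\begin{lem}\label{lem convex}
Let $q\in\tilde{\UU^{n+1}}_A$ and $a\in\UU^n$. The following subsets of $\UU$ are convex:
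\begin{enumerate}
\item $\{t:q\spe\tp(a,t/A)\}$;
\item $\{t:\tp(a,t/A)\spe q\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t_1<t<t_2$ with $t_1,t_2$ in the given set. We use \eqref{eq spec} throughout.

(1) Let $B$ be a closed box with $a$ in its interior. Then $q$ has realizations in $B\times\UU$ with last coordinate $<t$, and others with last coordinate $>t$. By Lemma \ref{lem slice}(1) it has one with last coordinate $t$. So $q\spe\tp(a,t/A)$.

(2) Suppose that $t$ is not in the set. Then some closed box $B\times I$, with a realization of $q$ in its interior, contains no realization of $\tp(a,t/A)$. By saturation $B\times I$ is disjoint from an $A$-definable cell $E$ containing $\langle a,t\rangle$. For each $x\in B$ realizing $\tp(a/A)$, the interval $I$ lies wholly below or wholly above the fiber $E_x$. The functions bounding $E$ are continuous, so both alternatives are closed conditions on such $x$. By Lemma \ref{lem slice}(1) only one alternative occurs.

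On the other hand, each $\tp(a,t_i/A)$ is realized in $B\times I$. So $\langle a,t_i\rangle\notin E$, and therefore $t_1<E_a<t_2$. The two realizations show that both alternatives occur, a contradiction.
\end{proof}

Let $T\subseteq\UU^n$ be $A$-definable and let $\pi:T\times\UU\to T$ be the projection. A \emph{strip} is an open $A$-definable subset of $T\times\UU$ whose fibers over $T$ are convex, possibly empty. An intersection of two strips is a strip.

\begin{lem}\label{lem strips}
Every open $A$-definable $W\subseteq T\times\UU$ is a finite union of strips.
\end{lem}

\begin{proof}
We may assume that $T=\UU^n$. By quasi-compactness it is enough to find, for each $q\in\tilde W_A$, a strip inside $W$ which belongs to $q$. The fiberwise convex hull of an open set is open. So it suffices to find an open $V\in q$ whose hull lies in $W$.

If there is none, saturation gives $a$ and $t_1\le t\le t_2$ such that both $\langle a,t_i\rangle$ lie in every open $V\in q$, while $\langle a,t\rangle\notin W$. By Lemma \ref{lem convex}(2) we have $\tp(a,t/A)\spe q$. This forces $\langle a,t\rangle\in W$, which is absurd.
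\end{proof}

\begin{prop}\label{prop strip}
For every strip $U$ and every sheaf $G$ on $\tilde T_A$, the map $\Gamma(\pi U,G)\to\Gamma(U,\pi^*G)$ is an equivalence.
\end{prop}

\begin{proof}
By Lemma \ref{lem test} we may take $G=p_*K$. Let $E=\pi^{-1}(p)$. For every strip $V$ consider
$$\Gamma(\pi V,G)\longrightarrow\Gamma(V,\pi^*G)\longrightarrow\Gamma(V,E_*K).$$
By Lemmas \ref{lem fiber} and \ref{lem line}, $V\cap E$ is acyclic if $p\in\pi V$, and it is empty otherwise. So the composite is an equivalence.

Let $V$ run through the strips around a point $q$. They form a neighborhood basis of $q$ by Lemma \ref{lem strips}, and the sets $\pi V$ form one of $\pi(q)$. In the colimit the first arrow becomes an equivalence. Hence $\pi^*G\to E_*K$ is an equivalence on stalks. So the second arrow is an equivalence for each $V$, and then so is the first.
\end{proof}

\begin{thm}\label{thm box}
Over every base the following hold.
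\begin{enumerate}
\item If $f:C\to D$ is the projection of a cell onto its image in the first $m\ge0$ coordinates, then $K\simeq f_*K$. In particular cells are acyclic.
\item Each set $P\cap B$ as in Lemma \ref{lem slice} is acyclic.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), forget one coordinate at a time. Each step is a homeomorphism or the projection of a strip, to which Proposition \ref{prop strip} applies. Now (2) follows from Lemma \ref{lem slice}(2).
\end{proof}

\section{Invariance in elementary extensions and o-minimal expansions}

Here we show that direct images commute with every extension of bases. We begin with the direct image from a single type.

\begin{prop}\label{prop local}
Let $A\le A'$, let $p\in\tilde X_A$ and put $P=r^{-1}(p)$. Then $r^*p_*K\to P_*K$ is an equivalence.
\end{prop}

\begin{proof}
Working in charts, we may assume that $X=\UU^n$. Let $q=\tp(a/A')$. By \eqref{eq spec} and compactness, $P\cap\gen(q)$ is nonempty exactly when $p\spe r(q)$. We must show that it is then acyclic. We use induction on $n$, for all extensions of bases at once.

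\emph{Case 1: some $a_i\notin\dcl(A')$.} The type $\tp(a_i/A')$ has no proper generization, so $\gen(q)$ lies in the fiber over it. By Lemma \ref{lem fiber} this fiber is $\tilde{\UU^{n-1}}_{A'a_i}$. The trace of $P$ on it is the preimage of a complete type over $Aa_i$. So the induction hypothesis applies.

\emph{Case 2: $A'$ is a model containing $a$.} Then $\gen(q)$ is the filtered intersection of the closed boxes over $A'$ with $a$ in their interior. We conclude by Theorem \ref{thm box}(2).

These two cases prove the proposition for $\UU^n$ whenever the larger base is a model.

\emph{Case 3: the general case.} Choose a model $N\ge A'a$, and let $s$ be restriction from $N$ to $A'$. For a sheaf $F$ on $P$ consider
\begin{equation}\label{eq local}
\Gamma(P\cap\gen(q),F)\longrightarrow\Gamma(s^{-1}P\cap\gen(\tp(a/N)),s^*F).
\end{equation}
Suppose that $F=p'_*K$ with $p'\in P$. The proposition for $A'\le N$ gives $s^*F\simeq(s^{-1}p')_*K$. It also shows that both sides of \eqref{eq local} are $K$ if $p'\spe q$, and are final otherwise. By Lemma \ref{lem test}, \eqref{eq local} is an equivalence for every $F$.

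Now take $F$ constant with value $K$. The right side is $K$ by Case 2 for $A\le N$. Hence so is the left side.
\end{proof}

\begin{thm}[Invariance]\label{thm inv}
Let $A\le A'$ and let $f:X\to Y$ be a continuous $A$-definable map between $A$-definable spaces. For every sheaf $F$ on $\tilde X_A$ the natural map
$$r^*f_*F\longrightarrow f_*r^*F$$
is an equivalence. In particular $\Gamma(\tilde X_A,F)\simeq\Gamma(\tilde X_{A'},r^*F)$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem test} to each stalk of this map. We may then assume that $F=p_*K$. Put $P=r^{-1}(p)$ and $Q=r^{-1}(f(p))$, and let $f_P:P\to Q$ be the restriction of $f$. By Proposition \ref{prop local}, our map is the direct image from $Q$ of the map $K\to f_{P*}K$.

Passing to charts and to the graph of $f$, we may assume that $f$ is the projection onto an initial set of coordinates. Then $f_P$ is the cofiltered limit of the maps $\tilde C_{A'}\to\tilde{f(C)}_{A'}$, where $C$ ranges over the $A$-definable cells in $p$. So $K\simeq f_{P*}K$ by Theorem \ref{thm box}(1) and continuity.
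\end{proof}

\begin{nrmk}\label{nrmk A3}
In classical notation, $H^*(X;F)\simeq H^*(X(\mathbb S);F(\mathbb S))$ for every elementary extension or o-minimal expansion $\mathbb S$ of $\MM$. In the setting of \cite{ep3}, each space has a definably normal completion $j:X\to\bar X$, and $H^*_c(X;F)=H^*(\bar X;j_!F)$ (\cite[Section 3]{ep1}). As $r^*$ commutes with $j_!$, the groups $H^*_c(X;F)$ are invariant under elementary extensions. This is condition (A3) of \cite{ep3}.
\end{nrmk}

\section{Finiteness results}

\subsection{Families of open sets}
Here we attach finite homotopy types to open subsets of $\UU^d$, uniformly in families. We then use them to compute stalks of direct images.

\begin{defn}\label{defn type}
An $A$-definable space $X$ \emph{has homotopy type} $L\in\cS$ if there is an equivalence $\Gamma(\tilde X_A,K)\simeq\Map(L,K)$, natural in $K\in\cS$. We then write $\Pi(X)=L$. We call $L$ \emph{finite} if it is the homotopy type of a finite CW complex.
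\end{defn}

This says that the shape of $\tilde X_A$ (\cite[Section 7.1.6]{htt}) is $L$. When $\Pi(X)$ exists, it is unique and functorial by the Yoneda lemma, and independent of $A$ by Theorem \ref{thm inv}. For every $K\in\cC$ the object $\Gamma(X,K)$ is then $K^{\Pi(X)}$, the limit of the constant diagram $K$ indexed by $\Pi(X)$. In particular, the o-minimal cohomology of $X$ with constant coefficients is the singular cohomology of $\Pi(X)$.

\begin{defn}
A sheaf on $\tilde X_A$ is \emph{constructible} if $X$ has a finite partition into $A$-definable sets on each of which the sheaf is constant.
\end{defn}

\begin{nrmk}\label{nrmk cons}
The pieces may be taken to be cells in charts. On a cell, every map between constant sheaves is constant, by Theorem \ref{thm box}(1). Hence constructible sheaves are closed under finite limits, finite colimits and retracts. Moreover, the points at which a map of constructible sheaves is an equivalence form an $A$-definable set.
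\end{nrmk}

\begin{prop}\label{prop h}
Let $T\subseteq\UU^k$ be $A$-definable, let $W\subseteq T\times\UU^d$ be open and $A$-definable, and let $w:W\to T$ be the projection. There is a constructible sheaf $h(W)$ of finite homotopy types on $\tilde T_A$ such that
$$\Map(h(W),G)\simeq\Gamma(W,w^*G)$$
naturally in $\cS$-valued sheaves $G$. Its formation commutes with extension of the base and with pullback along continuous definable maps $T'\to T$. In particular $\Pi(W_t)$ exists for every $t\in T$, and it is the stalk of $h(W)$ at $\tp(t/A)$.
\end{prop}

\begin{proof}
Let $y_V$ be the sheaf represented by an open $A$-definable set $V$. Call a sheaf \emph{finite} if it is obtained from such sheaves by finitely many pushouts. By Remark \ref{nrmk cons}, finite sheaves are constructible with finite stalks.

Let $\pi:T\times\UU\to T$ be the projection. We claim that each finite $F$ on $T\times\UU$ has a map $F\to\pi^*H$, with $H$ finite, which induces $\Map(H,G)\simeq\Map(F,\pi^*G)$ for all $G$, and still does so after any extension of the base and any pullback.

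If $F=y_U$ for a strip $U$, take $H=y_{\pi U}$ and use Proposition \ref{prop strip}. The claim passes to pushouts, since inverse images preserve them. Also, $y_{V\cup V'}$ is the pushout of $y_V$ and $y_{V'}$ along $y_{V\cap V'}$. So the claim holds for every $y_V$, by Lemma \ref{lem strips} and induction on the number of strips, and hence for every finite $F$.

To finish, apply the claim $d$ times, starting from $y_W$.
\end{proof}

Let $W'\subseteq T\times\UU^{d'}$ be another such family. A continuous $A$-definable map $W\to W'$ over $T$ induces $h(W)\to h(W')$. So Remark \ref{nrmk cons} gives:
\begin{equation}\label{eq locus}
\{t\in T:\Pi(W_t)\to\Pi(W'_t)\text{ is an equivalence}\}\ \text{ is $A$-definable.}
\end{equation}

Let $\cB\subseteq\UU^{2n}$ be the set of open boxes $B=\prod_i(u_{2i-1},u_{2i})$, each identified with its tuple $u$ of endpoints. We call $B$ \emph{small at $a$ over $A$} if $a\in B$ and each $u_j$ is infinitesimally close to the corresponding coordinate of $a$ over $\dcl(Aau_1\cdots u_{j-1})$.

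By o-minimality, an $A$-formula $\varphi(a,u)$ holds for such a box if and only if $\forall^*u_1\cdots\forall^*u_{2n}\,\varphi(a,u)$. Here $\forall^*u_j$ means ``for all $u_j$ close enough to the corresponding coordinate of $a$, on the appropriate side''. Therefore:
\begin{itemize}
\item[(B1)] All boxes small at $a$ over $A$ have the same type over $Aa$. They lie in every $Aa$-definable neighborhood of $a$.
\item[(B2)] For an $A$-formula $\varphi$, the set of $a$ whose small boxes satisfy $\varphi(a,u)$ is $A$-definable.
\end{itemize}

\begin{lem}\label{lem stalk}
Let $C\subseteq\UU^d$ be open and let $g:C\to\UU^n$ be continuous, both $A$-definable. If $B$ is small at $a$ over $A$, then restriction gives an equivalence
$$(g_*K)_{\tp(a/A)}\simeq K^{\Pi(g^{-1}B)}.$$
\end{lem}

\begin{proof}
Let $B_1\subseteq B_2$ be boxes with the same type $p$ over $A$. We first show that $\Pi(g^{-1}B_1)\to\Pi(g^{-1}B_2)$ is an equivalence. Consider the open $A$-definable family
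$$W=\{\langle B',x\rangle\in\cB\times C:g(x)\in B'\}.$$
Work over $AB_1B_2$ and put $T=\{B'\in\cB:B'\subseteq B_2\}$. Over $T$, inclusion induces a map from $r^*h(W)$ to the constant sheaf $\Pi(g^{-1}B_2)$.

The set $T$ is the trace on $\cB$ of a closed box in $\UU^{2n}$. So $Q=r^{-1}(p)\cap T$ is acyclic by Theorem \ref{thm box}(2). The sheaf $r^*h(W)$ is constant on $Q$, being pulled back from the point $p$. Hence our map is constant on $Q$. It is an equivalence at $B_2$, and therefore at $B_1$.

Now choose a sufficiently saturated model $N\ge AaB$. By Theorem \ref{thm inv}, the stalk in question is the colimit of $K^{\Pi(g^{-1}B')}$ over the open boxes $B'\ni a$ with endpoints in $N$. Those which are small at $a$ over $A$ are cofinal, because $N$ contains a box small at $a$ over $AB'$ for each $B'$. Among them, all transition maps are equivalences by (B1) and the first part.
\end{proof}

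\subsection{Constructibility of direct images}
Here we prove the main finiteness theorems.

\begin{prop}\label{prop key}
Let $g:C\to Y$ be a continuous $A$-definable map from a cell to a definable space. Then $g_*K$ is constructible, and its stalks have the form $K^L$ with $L$ finite.
\end{prop}

\begin{proof}
The statement is local on $Y$, and a cell is definably homeomorphic to an open cell. So it suffices to treat $g:C\to\UU^n$ as in Lemma \ref{lem stalk}. Fix $a\in\UU^n$ and a box $B$ small at $a$ over $A$. The homotopy type $L=\Pi(g^{-1}B)$ is finite by Proposition \ref{prop h}.

Apply Lemma \ref{lem stalk} with coefficients $L\in\cS$. The identity of $L$ is then the germ of a section of $g_*L$ over an open $A$-definable $U\ni a$. This section is a map $\rho:\Pi(g^{-1}U)\to L$ whose restriction to $\Pi(g^{-1}B)$ is an equivalence.

With $W$ as in the previous proof, we have maps of constructible sheaves
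$$h(W)\longrightarrow\Pi(g^{-1}U)\stackrel{\rho}{\longrightarrow}L$$
on $\{B'\in\cB:B'\subseteq U\}$. By Remark \ref{nrmk cons}, the boxes $B'$ at which the composite is an equivalence form an $A$-definable set. Let $Z$ be the set of $a'\in U$ whose small boxes belong to this set. Then $a\in Z$, and $Z$ is $A$-definable by (B2).

For $K\in\cC$, the map $\rho$ induces $K^L\to\Gamma(U,g_*K)$, and so a map from the constant sheaf $K^L$ to $g_*K$ on $U$. By Lemma \ref{lem stalk} it is an equivalence at every point of $\tilde Z_A$. Thus every type over $A$ lies in a definable set on which $g_*K$ is constant of the required form. By compactness, finitely many such sets cover $\UU^n$.
\end{proof}

Let $\cK\subseteq\cC$ be a full subcategory closed under equivalences and finite limits. A sheaf is \emph{$\cK$-constructible} if it is constructible with stalks in $\cK$. Note that $K^L\in\cK$ whenever $K\in\cK$ and $L$ is finite.

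\begin{lem}\label{lem dev}
Fix an atlas of $X$. Every $\cK$-constructible sheaf on $\tilde X_A$ is obtained by iterated finite limits from sheaves $C_*K$, where $K\in\cK$ and $C$ is an $A$-definable cell in a chart.
\end{lem}

\begin{proof}
We use induction on $\dim X$. Let $F$ be the sheaf. By cell decomposition and the frontier inequality, there is a closed $A$-definable $E$ of smaller dimension such that $X\setminus E$ is a finite disjoint union of cells, each open in $X$, on which $F$ is constant. So $F^{X\setminus E}$ is a finite product of sheaves $C_*K$. It is $\cK$-constructible by Proposition \ref{prop key}. The other two terms on the right of \eqref{eq glue} are therefore direct images of $\cK$-constructible sheaves on $E$, and the induction hypothesis applies to them.
\end{proof}

\begin{thm}[Constructibility]\label{thm cons}
Let $f:X\to Y$ be a continuous $A$-definable map between $A$-definable spaces. If $F$ is $\cK$-constructible, then so is $f_*F$.

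In particular, let $\Lambda$ be a noetherian ring and let $F$ be a constructible sheaf of $\Lambda$-modules with finitely generated stalks. Then each $R^if_*F$ is such a sheaf, and each $H^i(X;F)$ is finitely generated.
\end{thm}

\begin{proof}
The functor $f_*$ preserves finite limits. So by Lemma \ref{lem dev} and Remark \ref{nrmk cons} we may assume that $F=C_*K$. Then $f_*F=(f_{|C})_*K$ and Proposition \ref{prop key} applies. For the second statement, let $\cK\subseteq D(\Lambda)$ consist of the complexes with bounded, finitely generated cohomology.
\end{proof}

\begin{thm}[Finite homotopy type]\label{thm finite}
Every definable space $X$ has a finite homotopy type $\Pi(X)$. It is invariant under elementary extensions and o-minimal expansions.
\end{thm}

\begin{proof}
Let $\cC$ be the $\infty$-category of functors from finite homotopy types to $\cS$. It is compactly generated, with limits and colimits computed pointwise. Let $\cK$ consist of the functors $\Map(L,-)$ with $L$ finite. It is closed under finite limits, and it contains $\iota=\Map(\mathrm{pt},-)$.

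By Theorem \ref{thm cons}, $\Gamma(X,\iota)\in\cK$. This object is the functor $K\mapsto\Gamma(X,K)$. So there are a finite $L$ and a point of $\Gamma(X,L)$ inducing $\Map(L,K)\simeq\Gamma(X,K)$ for all finite $K$. Both sides commute with filtered colimits in $K$, so the same holds for all $K\in\cS$. Invariance follows from Theorem \ref{thm inv}.
\end{proof}

\subsection{Generic base change}
Here we obtain a substitute for Hardt triviality. From now on, spaces and sheaves are over the base $M$ unless another base is named.

\begin{thm}\label{thm generic}
Let $f:X\to Y$ be a morphism over a nonempty $T$ in $\Df$, and let $F$ be a constructible sheaf on $X$. There is a definable $T'\subseteq T$ with $\dim(T\setminus T')<\dim T$ such that, for each $t\in T'$, the natural map
$$(f_*F)_{|Y_t}\longrightarrow f_{t*}(F_{|X_t})$$
is an equivalence over every base containing $t$.
\end{thm}

\begin{proof}
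By Theorem \ref{thm inv} it is enough to consider the base $Mt$. After discarding a closed set of smaller dimension and working locally, we may assume that $T$ is an open cell in $\UU^k$. By adding coordinates, we may also assume that in all charts of $X$ and $Y$ the map to $T$ is the projection onto the first $k$ coordinates.

The conclusion is stable under finite limits in $F$. It holds for $f$ and $C_*K$ if it holds for the constant sheaf $K$ and the two maps $C\to X$ and $C\to Y$. By Lemma \ref{lem dev} we need only treat such maps. If the image of $C$ in $T$ has dimension $<k$, we discard its closure. Otherwise $C$ is homeomorphic over $T$ to an open subset of some $T\times\UU^d$. Working locally on the target, we are left with a constant sheaf $K$ and a map $g:C\to T\times\UU^n$ over $T$, where $C\subseteq T\times\UU^d$ is open.

Let $B_1\times B_2$ be small at $\langle t,a\rangle$ over $M$. Then $B_2$ is small at $a$ over $Mt$. By Lemma \ref{lem stalk}, the stalk of our map at $\tp(a/Mt)$ is obtained by applying $K^{(-)}$ to
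$$\Pi(g_t^{-1}B_2)\longrightarrow\Pi(g^{-1}(B_1\times B_2)).$$
Let $E$ be the set of $\langle t,a\rangle$ for which this is not an equivalence. Both sides come from open families indexed by the triples $\langle t,B_1,B_2\rangle$ with $t\in B_1$. So $E$ is $M$-definable by \eqref{eq locus} and (B2).

Suppose that $\tp(t/M)$ has dimension $k$. Then it has no proper generization, so the fiber over it is closed under generization. By Lemma \ref{lem fiber} and the formula for the stalks of a direct image, base change holds at $t$ for all $K\in\cS$. By the Yoneda lemma $E_t=\emptyset$. Hence the projection of $E$ to $T$ has dimension $<k$, and we take its complement as $T'$.
\end{proof}

\begin{cor}\label{cor families}
Let $f:X\to T$ be a morphism in $\Df$. There are a partition of $T$ into definable sets $T_1,\ldots,T_l$ and finite homotopy types $L_1,\ldots,L_l$ such that $\Pi(X_t)\simeq L_i$ for all $t\in T_i$. In particular, the Betti numbers of the fibers are bounded and depend definably on $t$.
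\end{cor}

\begin{proof}
Let $\iota$ be as in the proof of Theorem \ref{thm finite}. The sheaf $f_*\iota$ is constructible. By Theorem \ref{thm generic}, its stalk at $\tp(t/M)$ is $\Map(\Pi(X_t),-)$ for all $t\in T'$. This gives the partition of $T'$. For $T\setminus T'$ use induction on dimension.
\end{proof}

\section{Proper morphisms and the six operations}

\subsection{Proper base change}
Here we prove base change for all sheaves along proper morphisms.

Following \cite{emp}, a morphism in $\Df$ is \emph{proper} if its diagonal is closed and all its base extensions are definably closed. A space is \emph{complete} if it is proper over a point. We call a space \emph{bounded} if it has an atlas of bounded charts.

Adjoin to $M$ two named points $\pm\infty$ and a pure dense order beyond each. The result is an o-minimal structure in which every $\MM$-definable space is bounded and has the same definable subsets. So assuming boundedness below amounts to allowing $\pm\infty$ as coordinates when testing properness.

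\begin{thm}\label{thm pbc}
Let $f:X\to Y$ and $g:Y'\to Y$ be morphisms of bounded definable spaces, with $f$ proper. Let $f'$ and $g'$ be the projections of $X\times_YY'$ to $Y'$ and $X$. Then $g^*f_*F\simeq f'_*g'^*F$ for every sheaf $F$ on $X$.
\end{thm}

\begin{proof}
By Theorem \ref{thm inv}, a stalk of the base change map can be computed at a realized point over a model $N$. So it is enough to prove the following for $f$, and likewise for $f'$:
\begin{itemize}
\item[$(*)$] $(f_*F)_b\simeq\Gamma(X_b,F)$ for every $b\in Y(N)$ and every sheaf $F$ on $\tilde X_N$.
\end{itemize}
By Lemma \ref{lem test} we may take $F=p_*K$. We work over $N$.

\emph{Step 1: the projection $f:Y\times I\to Y$, with $I=[c,d]$.} The sheaf $p_*K$ is the direct image of the constant sheaf on the closure of $p$. So the right side of $(*)$ is $\Gamma(E,K)$, where $E$ is the set of specializations of $p$ in $\{b\}\times I$. By Lemmas \ref{lem convex}(1) and \ref{lem line}, $E$ is empty or acyclic. It remains to see that $E\ne\emptyset$ when $f(p)\spe b$.

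If $E=\emptyset$, compactness gives a closed definable $Z\in p$ missing $\{b\}\times I$. Consider the set of $s\in I$ such that $Z$ misses $V\times[c,s]$ for some neighborhood $V$ of $b$. It is definable, nonempty, open and closed, so it contains $d$. Thus $f(p)\not\spe b$.

Base change is clear for closed immersions. Hence it holds for every \emph{projective} map, by which we mean a closed immersion into some $Y\times I^m$ followed by the projection.

\emph{Step 2: the general case.} The diagonal of $f$ is closed and the maps $f\times\mathrm{id}_{I^m}$ are definably closed. These properties persist over $N$ (\cite[Lemma 4.2]{emp}).

Let $(X_i,\theta_i)_{i\le k}$ be the charts belonging to $p$. Let $D\in p$ be the set of points which lie in exactly these charts. Then $\bar D\subseteq\bigcup_{i\le k}X_i$. Let $Z\subseteq X\times I^m$ be the closure of the graph of $\langle\theta_1,\ldots,\theta_k\rangle:D\to I^m$, for a large enough $I$. The projection $\varphi:Z\to X$ is projective, and $p=\varphi(p')$ for a type $p'$ on the graph.

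We claim that $f\times\mathrm{id}$ is injective on $Z$. Let $\langle z,u\rangle,\langle z',u\rangle\in Z$ with $f(z)=f(z')$. Choose $i\le k$ with $z'\in X_i$. Then the $i$-th block of $u$ is $\theta_i(z')$. There are points $x\in D$ arbitrarily near $z$ with $\theta_i(x)$ arbitrarily near this block. So every neighborhood of $z$ meets every neighborhood of $z'$. Since the diagonal of $f$ is closed, $z=z'$.

Being injective and definably closed, $Z\to Y\times I^m$ is a closed immersion. So $f\circ\varphi$ is projective too. Since $p_*K=\varphi_*p'_*K$, we get $(*)$ from base change for $\varphi$ and for $f\circ\varphi$.
\end{proof}

\subsection{The six operations}
Here $\Lambda$ is a commutative ring and $D(X)$ is the $\infty$-category of $D(\Lambda)$-valued sheaves on $X$. We denote by $D_c(X)$ the subcategory of constructible sheaves with perfect stalks.

Let $\bB$ be the full subcategory of $\Df$ formed by the open definable subspaces of bounded complete spaces. It contains all bounded locally closed definable sets, because the argument of Step 1 above shows that $I$ is complete. If $\MM$ has definable Skolem functions, it also contains all Hausdorff definably compact spaces, by \cite[Theorem 2.11]{emp} and the shrinking lemma.

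\begin{thm}\label{thm six}
The categories $D(X)$ carry a six functor formalism on $\bB$, in the sense of \cite{hm}. In it $f_!=f_*$ for proper $f$, and $f_!$ is extension by zero for open immersions. In particular, the base change, projection and K\"unneth formulas hold for $f_!$. Moreover:
\begin{enumerate}
\item If $J$ is a bounded open interval and $\pi:Y\times J\to Y$ is the projection, then $\pi^!\simeq\pi^*[1]$.
\item The operations $f^*$, $f_*$, $f_!$, $f^!$, $\otimes$ and $\ho$ preserve $D_c$.
\item Let $\mathbb D=\ho(-,a^!\Lambda)$, where $a:X\to\mathrm{pt}$. Then $F\simeq\mathbb{DD}F$ for all $F\in D_c(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
The category $\bB$ has finite limits. Open immersions and proper maps are stable under composition, base extension and diagonals. If $X$ is open in a bounded complete space $\bar X$, then any $f:X\to Y$ in $\bB$ is an open immersion followed by a proper map, through the closure of its graph in $\bar X\times Y$.

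In this situation \cite[Proposition 3.3.3]{hm} produces the formalism from three conditions: base change and the projection formula for $j_!$ with $j$ open; the same for $f_*$ with $f$ proper; and the commutation of such $j_!$ and $f_*$ in cartesian squares. The first is clear on stalks. Theorem \ref{thm pbc} gives base change for $f_*$, and also the third condition. Together with Theorem \ref{thm inv}, it reduces the projection formula $f_*F\otimes G\simeq f_*(F\otimes f^*G)$ to the case where $Y$ is a point. There both sides preserve colimits in $G$ and agree for $G=\Lambda$. Finally $f_!$ preserves colimits by Fact \ref{fact sheaves}(1), so its right adjoint $f^!$ exists.

(1) Closed intervals are acyclic, so base change gives $\pi_!\Lambda\simeq\Lambda[-1]$. This yields a map $\pi^*G[1]\to\pi^!G$. We may assume that $Y$ is affine. For a strip $U$, write $\Lambda_U$ for the extension by zero of $\Lambda$. On stalks, the map $\pi_!\Lambda_U\to\pi_!\Lambda$ identifies $\pi_!\Lambda_U$ with $\Lambda_{\pi U}[-1]$. Thus $\Gamma(U,\pi^!G)\simeq\Gamma(\pi U,G)[1]$. By Proposition \ref{prop strip} our map is an equivalence on strips, and these form a basis.

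(2) This is clear for $f^*$, $\otimes$ and extension by zero. Theorem \ref{thm cons} then gives it for $f_*$ and $f_!$. By induction on dimension, $D_c(X)$ is generated under shifts, cones and retracts by the sheaves $\Lambda_V$, with $j:V\to X$ open and definable. As $\ho(\Lambda_V,G)=j_*j^*G$, we get the result for $\ho$. For a closed immersion $i$ with open complement $j$, the sheaf $i^!G$ is the fiber of $i^*G\to i^*j_*j^*G$. So $i^!$ preserves $D_c$.

Next, a bounded chart $\theta:X_i\to I^n$ of a complete space $\bar X$ has locally closed image. Indeed, let $Z$ be the closure of its graph $Z_0$ in $\bar X\times I^n$. The closed sets $Z$ and $Z\setminus Z_0$ have closed images in $I^n$. By the injectivity argument of Step 2 above, $\theta(X_i)$ is the difference of these images. So, locally on its source, each $f$ is a locally closed immersion into some $Y\times J^n$ followed by the projection. By (1), $f^!$ preserves $D_c$.

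(3) Duality commutes with open restrictions and proper direct images. So we may assume that $X=J^n$ and that $F$ is supported in a closed box inside $J^n$. By (1), $\mathbb{DD}F=\ho(\ho(F,\Lambda),\Lambda)$. Let $Q\in D_c(J^n)$ be the cone of $F\to\mathbb{DD}F$. We show that $Q=0$ by induction on $n$. The case $n=0$ is biduality for perfect complexes.

Apply Theorem \ref{thm generic} to the sheaves $\ho(\Lambda_V,G)=j_*j^*G$. It shows that $\ho$ of two objects of $D_c$ commutes with restriction to the hyperplane $x_i=t$, for all but finitely many $t$. By induction $Q$ vanishes on almost all such hyperplanes with $t\in M$, for each $i$. The set where $Q$ has nonzero stalk is definable, so it is finite. Hence $\Gamma(Q)$ is the sum of the stalks of $Q$.

Since $F$ has complete support, $\Gamma(Q)$ is also the cone of the biduality map of the complex $\Gamma(F)$. This complex is perfect by (2). So $\Gamma(Q)=0$, and $Q=0$.
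\end{proof}

\section{Comparison with topology}\label{section top}

Here $\MM$ is any o-minimal expansion of $(\RR,<)$. For a definable space $X$, let $X(\RR)$ be its set of real points with the ordinary topology, and let $\varepsilon:X(\RR)\to\tilde X_M$ be the natural map.

\begin{thm}\label{thm top}
For every morphism $f:X\to Y$ in $\Df$ and every constructible sheaf $F$ on $X$, we have $\varepsilon^*f_*F\simeq f_*\varepsilon^*F$. In particular $\Gamma(\tilde X_M,F)\simeq\Gamma(X(\RR),\varepsilon^*F)$.
\end{thm}

\begin{proof}
As in the proof of Theorem \ref{thm generic}, Lemma \ref{lem dev} reduces us to a constant sheaf $K$ and a map $g:C\to\UU^n$ with $C\subseteq\UU^d$ open. Equivalences of sheaves on $\RR^n$ are detected on stalks (\cite[Theorem 7.2.3.6 and Corollary 7.2.1.12]{htt}). At a real point, both stalks are colimits of sections over the sets $g^{-1}B$, with $B$ a real box. So it suffices to show that $\Gamma(\tilde W_M,K)\simeq\Gamma(W(\RR),K)$ for every open definable $W\subseteq\UU^d$.

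We use induction on $d$. By Lemma \ref{lem strips} and Mayer--Vietoris we may assume that $W$ is a strip. Neither side changes when $W$ is replaced by $\pi W$. On the left this is Proposition \ref{prop strip}. On the right, a partition of unity gives a continuous section of $W(\RR)\to\pi W(\RR)$, and $W(\RR)$ deformation retracts linearly onto it.
\end{proof}

To pass from sheaves to homotopy equivalences we need local contractibility. Recall that a space is $LC^k$ if every neighborhood $U$ of a point contains a neighborhood $V$ such that all maps $S^j\to V$ with $j\le k$ are null-homotopic in $U$. We use the following (\cite[Chapter V]{hu}).

\begin{fact}\label{fact anr}
Let $Z$ be a metrizable space.
\begin{enumerate}
\item If $Z$ is finite dimensional and $LC^k$ for all $k$, then it is an absolute neighborhood retract.
\item If $Z$ is $LC^{k-1}$, then each open cover $\mathcal U$ has an open refinement $\mathcal V$ with the following property. Let $R$ be a finite simplicial complex of dimension $\le k$, and let $R_0$ be a subcomplex containing all vertices. A map $R_0\to Z$ which sends the trace of each simplex into a member of $\mathcal V$ extends to a map $R\to Z$ which sends each simplex into a member of $\mathcal U$.
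\end{enumerate}
\end{fact}

\begin{thm}\label{thm anr}
Let $X$ be a definable set. Then $X(\RR)\subseteq\RR^n$ is an absolute neighborhood retract, and it is homotopy equivalent to the finite complex $\Pi(X)$. The members of a definable family fall into finitely many homotopy types.
\end{thm}

\begin{proof}
Write $Z=X(\RR)$. For a paracompact space $Z$ and a CW complex $K$ we have $\pi_0\Gamma(Z,K)=[Z,K]$ (\cite[Theorem 7.1.0.1]{htt}). So Theorems \ref{thm finite} and \ref{thm top} give a map $u:Z\to\Pi(X)$ inducing bijections $[\Pi(X),K]\to[Z,K]$ for all $K$. If $Z$ is an absolute neighborhood retract, then it has the homotopy type of a CW complex and $u$ is an equivalence. The last statement then follows from Corollary \ref{cor families}. By Fact \ref{fact anr}(1), it remains to prove that $Z$ is $LC^k$ for all $k$. We do so by the classical method of successive approximate fillings.

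Call a pair $V\subseteq U$ of open subsets of $Z$ \emph{good} if $V$ is contractible in every open $O\subseteq\RR^n$ containing $U$. Every point $x$ has arbitrarily small good pairs of neighborhoods. Indeed, take $U$ definable and apply the previous paragraph to it. Each inclusion $U\to O$ factors up to homotopy through $u:U\to\Pi(U)$. So we can take for $V$ the preimage of a contractible open neighborhood of $u(x)$.

Assume that $Z$ is $LC^{k-1}$, which is no condition when $k=0$.

\emph{Claim. Let $V\subseteq U$ be good, let $\alpha:S^k\to V$ be continuous and let $\mathcal W$ be an open cover of $U$. Then $\alpha$ extends to a map into $U$ from the $k$-skeleton of a triangulation of the disk $D^{k+1}$, sending the boundary of each $(k+1)$-simplex into a member of $\mathcal W$.}

Let $\mathcal U$ be a star refinement of $\mathcal W$, and take $\mathcal V$ from Fact \ref{fact anr}(2) applied to $U$. For $x\in U$ choose $\delta_x>0$ such that the trace on $U$ of the ball $B(x,2\delta_x)$ lies in a member of $\mathcal V$. Since the pair is good, $\alpha$ extends to $\beta:D^{k+1}\to\bigcup_xB(x,\delta_x)$. Triangulate the disk so that $\beta$ sends each top simplex $\sigma$ into some ball $B(x_\sigma,\delta_{x_\sigma})$.

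Keep $\alpha$ on $S^k$. Send each interior vertex to the point $x_\sigma$ with least $\delta_{x_\sigma}$, among the top simplices $\sigma$ containing that vertex. This partial map sends the trace of each top simplex $\tau$ into $U\cap B(x_\tau,2\delta_{x_\tau})$. For $k=0$ we are done. For $k>0$, extend it to the $k$-skeleton by Fact \ref{fact anr}(2). Any two $k$-faces of $\tau$ meet, so $\partial\tau$ is sent into a star of $\mathcal U$. This proves the Claim.

The set $Z$ is a finite union of locally closed sets, hence a $G_\delta$. So it has a compatible complete metric. Let $V\subseteq U$ be good and let $\alpha:S^k\to V$. Apply the Claim to a cover by sets $V'$ taken from good pairs $V'\subseteq U'$, with $U'\subseteq U$ of diameter $<1/2$. Repeat inside each top simplex with its own pair, using diameter $<2^{-m}$ at stage $m$.

Each point of the disk lies in a nested sequence of top simplices. The closures of the corresponding nested sets $U'$ have exactly one common point. On the skeleta this point is the value already assigned, so it does not depend on the sequence. We obtain a map $D^{k+1}\to\bar U$ extending $\alpha$. It sends each of the finitely many closed simplices of stage $m$ to a set of diameter $\le2^{-m}$, so it is continuous. Since $\bar U$ can be taken arbitrarily small, $Z$ is $LC^k$.
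\end{proof}

\begin{thebibliography}{99}

\bibitem{bgv} S. Basu, A. Gabrielov and N. Vorobjov, \emph{Monotone functions and maps}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 107 (2013). arXiv:1201.0491.

\bibitem{bera} A. Berarducci, \emph{Cohomology of groups in o-minimal structures: acyclicity of the infinitesimal subgroup}, J. Symbolic Logic 74 (2009). arXiv:0711.2502.

\bibitem{bf} A. Berarducci and A. Fornasiero, \emph{O-minimal cohomology: finiteness and invariance results}, J. Math. Log. 9 (2009). arXiv:0705.3425.

\bibitem{cm} D. Clausen and A. Mathew, \emph{Hyperdescent and \'etale K-theory}, Invent. Math. 225 (2021). arXiv:1905.06611.

\bibitem{cey} P. Cubides Kovacsics, M. Edmundo and J. Ye, \emph{Cohomology of algebraic varieties over non-archimedean fields}, Forum Math. Sigma 10 (2022). arXiv:2005.11229.

\bibitem{delfs} H. Delfs, \emph{Homology of locally semialgebraic spaces}, Lecture Notes in Math. 1484, Springer, 1991.

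\bibitem{deligne} P. Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{vdd} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{ejp} M. Edmundo, G. Jones and N. Peatfield, \emph{Sheaf cohomology in o-minimal structures}, J. Math. Log. 6 (2006).

\bibitem{emp} M. Edmundo, M. Mamino and L. Prelli, \emph{On definably proper maps}, Fund. Math. 233 (2016).

\bibitem{emprt} M. Edmundo, M. Mamino, L. Prelli, J. Ramakrishnan and G. Terzo, \emph{On Pillay's conjecture in the general case}, Adv. Math. 310 (2017). arXiv:1507.03531.

\bibitem{ep1} M. Edmundo and L. Prelli, \emph{Poincar\'e--Verdier duality in o-minimal structures}, Ann. Inst. Fourier 60 (2010). arXiv:1003.4432.

\bibitem{ep2} M. Edmundo and L. Prelli, \emph{Invariance of o-minimal cohomology with definably compact supports}, Confluentes Math. 7 (2015). arXiv:1205.6124.

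\bibitem{ep3} M. Edmundo and L. Prelli, \emph{The six Grothendieck operations on o-minimal sheaves}, Math. Z. 294 (2020). arXiv:1401.0846.

\bibitem{ew} M. Edmundo and A. Woerheide, \emph{Comparison theorems for o-minimal singular (co)homology}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{hm} C. Heyer and L. Mann, \emph{6-functor formalisms and smooth representations}. arXiv:2410.13038.

\bibitem{hu} S.-T. Hu, \emph{Theory of retracts}, Wayne State University Press, 1965.

\bibitem{htt} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\end{thebibliography}

\end{document}
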